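# The sharp Berry–Esseen theorem and an Edgeworth expansion for linear spectral statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the rate of convergence in the Bai–Silverstein central limit theorem for linear spectral statistics of large sample covariance matrices. The Kolmogorov distance to the normal law, with the usual explicit centering and variance, is at most $C\,\mathbb E[|x|^4\min(1,|x|^2/n)]$. It is therefore $O(1/n)$ under a sixth moment, and neither this rate nor this moment condition can be improved in general. The best previous bound for general entries was $n^{-1/2+\varepsilon}$, under ten moments and a Gaussian fourth moment. We also prove an Edgeworth expansion with remainder $o(1/n)$. It holds for every non-affine analytic test function and needs no Cramér or non-lattice condition. For Wigner matrices and smooth test functions, the method removes the factor $n^\varepsilon$ from the rates of Bao and He.

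## 1. Introduction

Let $X$ be a $p\times n$ matrix of independent copies of a variable $x$ with $\mathbb Ex=0$ and $\mathbb E|x|^2=1$. Let $T\ge0$ be a deterministic $p\times p$ matrix, and put
$$B_n=n^{-1}T^{1/2}XX^*T^{1/2},\qquad L_n(f)=\operatorname{tr}f(B_n).$$
In the *real case*, $x$ and $T$ are real, $\mathbb K=\mathbb R$ and $\varsigma=1$. In the *complex case*, $\mathbb Ex^2=0$, $\mathbb K=\mathbb C$ and $\varsigma=0$. Let $\kappa=\mathbb E|x|^4-2-\varsigma$, and write $d_K(Y)=\sup_s|\mathbb P(Y\le s)-\Phi(s)|$.

### 1.1 Previous results

Bai and Silverstein [1] proved that $L_n(f)$ is asymptotically normal for analytic $f$ when $\kappa=0$. Najim and Yao [12] treated general $\kappa$ and $T$ and smooth $f$. The best known rates are as follows.

* Cui, Hu, Bai and Hu [7] obtained $d_K=O(n^{-1/2+\varepsilon})$ for analytic $f$, assuming $\kappa=0$ and $\mathbb E|x|^{10}<\infty$.
* Chatterjee's second-order Poincaré inequality [6] gives total variation bounds, of order $1/n$ for Gaussian entries. It requires the entries to be smooth Lipschitz images of Gaussians, which excludes discrete and heavy-tailed laws.
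* For Wigner matrices with all moments finite and $f\in C^5$, Bao and He [3] obtained $n^{-1/2+\varepsilon}$ or $n^{-1+\varepsilon}$, depending on $f$ and on the diagonal entries.

Related estimates of cumulants and characteristic functions for Wigner-type matrices appear in [4, 8, 11].

### 1.2 New results

Let $m(z)$ be the Stieltjes transform of a probability measure on $[0,\infty)$ that solves
$$z=-1/m+n^{-1}\operatorname{tr}T(1+mT)^{-1}.\tag{1.1}$$
Let $\varrho_n$ be the associated Marchenko–Pastur law, with Stieltjes transform $-(pz)^{-1}\operatorname{tr}(1+mT)^{-1}$. Put
$$W(z)=mT(1+mT)^{-1},\quad a(z_1,z_2)=\frac1n\operatorname{tr}W(z_1)W(z_2),\quad d(z_1,z_2)=\frac1n\sum_iW_{ii}(z_1)W_{ii}(z_2).$$
For $g$ holomorphic on $\mathbb C\setminus\mathbb R$, write
$$[f,g]=\lim_{\eta\downarrow0}\frac1{2\pi\mathrm i}\int f(\lambda)\big(g(\lambda+\mathrm i\eta)-g(\lambda-\mathrm i\eta)\big)\,d\lambda .$$
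In the analytic setting this is the usual contour integral $-\frac1{2\pi\mathrm i}\oint fg$. For functions of two variables we take the bracket in each variable. Define
$$\mu_n=p\int f\,d\varrho_n+\tfrac12\big[f',\ \varsigma\log(1-a(z,z))-\kappa\,d(z,z)\big],$$
$$\sigma_n^2=\big[f'\otimes f',\ -(1+\varsigma)\log(1-a)+\kappa d\big],\qquad \tau_n^2=\big[f'\otimes f',\ a^2/(1-a)\big].$$
For $\kappa=0$, $\mu_n$ and $\sigma_n^2$ are the centering and variance of [1, 7].

Fix $K$. We assume throughout that $p\le Kn$, $\|T\|\le K$ and $\mathbb E|x|^4\le K$. Let $\mathcal F_K$ be the class of real functions supported in $[-K,K]$ with $\|f\|_{C^{k_0}}\le K$, where $k_0$ is a sufficiently large absolute constant. Set
$$\beta=\beta_n=\mathbb E\big[|x|^4\min(1,|x|^2/n)\big].$$

**Theorem 1 (Berry–Esseen bound).** *If $f\in\mathcal F_K$ and $\sigma_n^2\ge1/K$, then*
$$d_K\Big(\frac{L_n(f)-\mu_n}{\sigma_n}\Big)\le C_K\,\beta_n\le C_K\frac{\mathbb E|x|^6}{n}.$$

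**Theorem 2 (Edgeworth expansion).** *Let the law of $x$ be fixed, with $\mathbb E|x|^6<\infty$. Let $f\in\mathcal F_K$ and $\sigma_n^2,\tau_n^2\ge1/K$. Put $L_n^*=(L_n(f)-\mathbb EL_n(f))/\sqrt{\operatorname{Var}L_n(f)}$ and $\gamma_n=\mathbb E(L_n^*)^3$. Then $\gamma_n=O(1/n)$ and*
$$\sup_s\Big|\mathbb P(L_n^*\le s)-\Phi(s)-\frac{\gamma_n}6(1-s^2)\Phi'(s)\Big|=o(1/n).\tag{1.2}$$
*In particular, $d_K(L_n^*)=|\gamma_n|/(6\sqrt{2\pi})+o(1/n)$.*

In the setting of [1, 7], the non-degeneracy conditions are automatic for non-affine $f$.

**Corollary 3.** *Let the law of $x$ be fixed, let $p/n\to y\in(0,\infty)$, and let the spectral distribution of $T$ converge to $H\ne\delta_0$. Let $f$ be a real function that is analytic near*
$$I=\big[\liminf\lambda_{\min}(T)\,\mathbf 1_{y<1}(1-\sqrt y)^2,\ \limsup\|T\|(1+\sqrt y)^2\big].$$

1. *If $\liminf\sigma_n>0$ and $\mathbb E|x|^{4+2\delta}<\infty$ for some $0<\delta\le1$, then $d_K((L_n(f)-\mu_n)/\sigma_n)=O(n^{-\delta})$.*
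2. *If $f$ is not affine on $I$, then $\liminf\sigma_n>0$ and $\liminf\tau_n>0$. If also $\mathbb E|x|^6<\infty$, then (1.2) holds, with the three moments computed for a smooth cutoff of $f$ that equals $f$ near $I$.*

For sums of independent variables, an expansion like (1.2) fails for lattice laws. Here it holds even for random signs. Section 7 shows that the rate $1/n$ is attained and that the sixth moment cannot be dispensed with.

**Theorem 4 (Wigner matrices).** *Let $\sqrt n\,H_n$ be an $n\times n$ Hermitian matrix with independent entries on and above the diagonal. Suppose those above are copies of $x$, and those on the diagonal are copies of a real centered $x_0$ with $\mathbb Ex_0^4\le K$. Let $f\in\mathcal F_K$, $L=\operatorname{tr}f(H_n)$ and $c_n=n^{-1}\mathbb E\operatorname{tr}f'(H_n)$. If $\operatorname{Var}(L-c_n\operatorname{tr}H_n)\ge1/K$, then*
$$d_K\Big(\frac{L-\mathbb EL}{\sqrt{\operatorname{Var}L}}\Big)\le C_K\Big(\beta_n+\frac{|c_n^3\,\mathbb Ex_0^3|}{\sqrt n}\Big).$$

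Up to normalization, $c_n$ is the finite-$n$ version of the first Chebyshev coefficient of $f$. So Theorem 4 gives the two rates of [3] without the loss $n^\varepsilon$, under six moments. It does require more derivatives of $f$ than [3]; we have not optimized $k_0$.

### 1.3 Method

We derive a differential equation for the characteristic function, in the manner of Stein and Tikhomirov [13]. It comes from a covariance representation of the type used by Chatterjee [5, 6]. There are three further ingredients.

* An approximate Poincaré inequality, (2.4), holds for every entry law and has an error involving only *third* derivatives. It reduces the fluctuation estimates to deterministic bounds. No local law is needed.
* Integrating out a sparse random set of entries controls high frequencies and avoids logarithmic losses. This adapts a conditioning argument for symmetric statistics [14].
* For non-affine $f$, the response of $L_n(f)$ to one entry contains an approximately Gaussian random coefficient. This replaces the non-lattice condition.

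The computation of the mean and variance builds on the column martingale of [1, 7] and on the use of almost analytic extensions in [12].

## 2. Preliminaries

Constants $C,c>0$ depend only on $K$ unless stated otherwise. We have $\beta\ge(4n)^{-1}\mathbb E[|x|^2;|x|^2\ge\frac12]\ge1/(8n)$, and we use this freely. We may assume that $\beta$ is small, and hence that $n$ is large.

For $z$ in a bounded set and $\eta=|\operatorname{Im}z|$, we write $A\prec B$ or $A=O_\prec(B)$ if $|A|\le C\eta^{-k}B$ with $k$ absolute. With two spectral parameters, $\eta$ is the smaller of the two values. The Helffer–Sjöstrand formula reads
$$[f,g]=\frac1\pi\int\bar\partial\tilde f\,g\,d^2z,$$
where $\tilde f$ has compact support and $|\bar\partial\tilde f|\le C\eta^{k_0-1}$. Thus $g\prec B$ implies $[f,g]=O(B)$ if $k_0$ is large enough. Only finitely many such bounds are used, and they determine $k_0$. Also $[f,(\lambda-z)^{-1}]=f(\lambda)$ and $[f,-\partial_zg]=[f',g]$.

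**Lemma 2.1 (truncation).** *Let $\ell\ge1$ and $\epsilon=\ell^{-4}\mathbb E[|x|^4;|x|>\ell]\le1$. There is a variable $x'$ with $|x'|\le4\ell$ and $\mathbb P(x'\ne x)\le2\epsilon$ that has the same mean and covariance as $x$, viewed as a real vector.*

*Proof.* Assume $\epsilon>0$. Let $\Omega$ be the union of $\{|x|>\ell\}$ and an independent event of probability $\epsilon$. Then $\epsilon\le\mathbb P(\Omega)\le2\epsilon$ and $\mathbb E[|x|^2\mid\Omega]\le2\ell^2$. On $\Omega$, replace $x$ by $\mathbb E[x\mid\Omega]+\Sigma^{1/2}\zeta$, where $\Sigma$ is the conditional covariance and $\zeta$ is a vector of independent signs. ∎

Take $\ell=\sqrt n$, so that $n^2\epsilon\le\beta$. The fourth moment changes by $O(\beta)$. The variable $u=x'/\sqrt n$ is centered and isotropic in $\mathbb K$, and
$$|u|\le4,\qquad\mathbb E|u|^2=n^{-1},\qquad\mathbb E|u|^4\le Cn^{-2},\qquad\mathbb E|u|^6\le C\beta n^{-2}.\tag{2.1}$$
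For a fixed law with six moments, dominated convergence also gives
$$\beta\le C/n,\qquad n^2\epsilon=o(1/n),\qquad\mathbb E|u|^8=o(n^{-3}).\tag{2.2}$$

**Effect of truncation.** Let $Y$ be one of our statistics and $Y'$ its truncated version. We will see that $\operatorname{Var}Y'\le C$. By eigenvalue interlacing, changing one entry changes $Y$ by at most $C$. Hence $|Y-Y'|\le CN$, where $N$ is the number of altered entries.

We have $\mathbb EN^3\le Cn^2\epsilon$. Also $\mathbb E[N(Y'-\mathbb EY')^2]\le Cn^2\epsilon$, because $Y'$ is within $C$ of a variable independent of any given entry. So truncation changes the distribution function, mean, variance and third central moment by $O(n^2\epsilon)$. It therefore suffices to prove Theorems 1, 2 and 4 for truncated entries.

**Lemma 2.2 (approximate Poincaré inequalities).** *There is a probability measure $\nu$ on $\{|v|\le4\}\subset\mathbb K$ such that every smooth $\varphi$ on this set satisfies*
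$$\operatorname{Var}\varphi(u)\le Cn^{-1}\mathbb E|\varphi'(u)|^2+Cn^{-2}\int|\varphi''|^2\,d\nu,\tag{2.3}$$
$$\operatorname{Var}\varphi(u)\le Cn^{-1}\mathbb E|\varphi'(u)|^2+C\beta n^{-2}\sup|\varphi'''|^2.\tag{2.4}$$
*Derivatives are taken in the real sense.*

*Proof.* Taylor's formula gives
$$\operatorname{Var}\varphi(u)\le\frac2n|\varphi'(0)|^2+2\,\mathbb E|u|^4\!\int_0^1|\varphi''(su)|^2ds,\qquad|\varphi'(0)|^2\le2\,\mathbb E|\varphi'(u)|^2+2\,\mathbb E|u|^2\!\int_0^1|\varphi''(su)|^2ds .$$
This proves (2.3), using only the second and fourth moments.

For (2.4), let $P$ be the quadratic Taylor polynomial of $\varphi$ at $0$. Since $u$ is centered and isotropic, $\mathbb E|P'(u)|^2\ge|\varphi'(0)|^2+cn^{-1}|\varphi''(0)|^2$. Hence
$$\operatorname{Var}P(u)\le Cn^{-1}|\varphi'(0)|^2+Cn^{-2}|\varphi''(0)|^2\le Cn^{-1}\mathbb E|P'(u)|^2 .$$
Finally, $|\varphi-P|\le|u|^3\sup|\varphi'''|$ and $|\varphi'-P'|\le|u|^2\sup|\varphi'''|$. Apply (2.1). ∎

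## 3. A general model and its derivatives

Let $\mathsf E$ be the edge set of a simple graph with at most $Cn$ vertices, and orient each edge. For $h\in\mathbb K^{\mathsf E}$, let $\hat h$ be the Hermitian matrix with $\hat h_{ij}=h_e$ for $e=(i,j)$ and with zeros at non-edges. In Sections 3–5 the $h_e$ are independent copies of $u$, and
$$F(h)=\operatorname{tr}f(H_0+U\hat hU).$$
Here $H_0$ and $U$ are deterministic Hermitian matrices, and $\|U\|\le C$. To obtain $L_n(f)$ up to an additive constant, take the complete bipartite graph, $H_0=0$, $U=T^{1/2}\oplus I_n$ and the test function $\frac12f(\lambda^2)$.

We use the following notation. All configurations satisfy $|h_e|\le4$, and only derivatives of bounded order occur.

* $h^{e\to v}$ is $h$ with $h_e$ replaced by $v$. The real gradient in $h_e$ is $\partial_e$, and a dot denotes the real inner product on $\mathbb K$.
* A *direction* is a vector $V\in\mathbb K^{\mathsf E}$ of Euclidean norm at most 1. For a list $\mathbf V=(V_1,\dots,V_k)$ of directions, $\partial_{\mathbf V}=\partial_{V_1}\cdots\partial_{V_k}$ and $|\mathbf V_e|=\sum_l|(V_l)_e|$.
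* A *profile* is a family $\theta_e=\theta_i+\theta_j$, for $e=(i,j)$, with $\theta_i\ge0$ and $\sum_i\theta_i^2\le1$.
* $\mathbb E_e$ integrates out $h_e$, and $\Delta_e=1-\mathbb E_e$. For the Hoeffding decomposition $Y=\sum_{A\subset\mathsf E}Y_A$, put
$$\mathcal E(Y)=\sum_e\mathbb E|\Delta_eY|^2=\sum_A|A|\,\mathbb E|Y_A|^2\ge\operatorname{Var}Y.$$
* A *weight* is a function $R(h)\ge1$ with $R(h^{e\to v})\le CR(h)$ and $\mathbb ER^q\le C_q$ for all $q$. Sums and products of weights are weights. The letter $R$ denotes a weight that may change from line to line.

The function $1+\max_i\sum_{e\ni i}|h_e|^2$ is a weight. Indeed, Rosenthal's inequality gives $\mathbb E|\sum_{e\ni i}(|h_e|^2-n^{-1})|^q\le C_q/n$ for $q\ge2$, and we sum over $i$.

Summing (2.4) over the edges gives our main tool:
$$|\partial_V^kY|\le MR\ \text{ for all directions }V\text{ and }k=1,2,3\quad\Longrightarrow\quad\mathcal E(Y)\le CM^2\beta.\tag{3.1}$$

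**Lemma 3.1.**

(a) *$\sum_{e\ni i}|\partial_eF|^2\le C$ for each vertex $i$, and $|\partial_{\mathbf V}F|\le C$ for lists of length at least 2.*

(b) *For each $h$ and $\mathbf V$ there is a profile such that $|\mathbf V_e|\le C\theta_e$ and*
$$|\partial_e^l\partial_{\mathbf V'}F(h^{e\to v})|\le C\theta_e^{\min(k,2)}$$
*for all $e$, $v$, $l\ge1$ and all sublists $\mathbf V'$ of length $k\ge0$.*

(c) *$\sum_A|A|^3\,\mathbb EF_A^2\le C$.*

*Proof.* Put $\mathcal G=U(H_0+U\hat hU-z)^{-1}U$. Then $\partial_VF=[f',\operatorname{tr}\mathcal G\hat V]$ and $\partial_V\mathcal G=-\mathcal G\hat V\mathcal G$. So $\partial_{\mathbf V}F$ is a signed sum of brackets of $f'$ with words $\operatorname{tr}(\mathcal G\hat V_1\cdots\mathcal G\hat V_k)$, with the letters $\hat V_l$ in some order.

(a) The $\partial_eF$ are entries of the bounded matrix $2Uf'(H_0+U\hat hU)U$. In a word with at least two letters, bound two letters in Hilbert–Schmidt norm and all other factors in operator norm.

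(b) The case $k=0$ follows from (a). Let $P$ be the coordinate projection onto the two endpoints of $e$, and let $\mathcal G'$ be $\mathcal G$ evaluated at $h^{e\to v}$. The resolvent identity gives $\mathcal G'P=\mathcal GP\,O_\prec(1)$ and $P\mathcal G'=O_\prec(1)\,P\mathcal G$. With $\mathbf e_i$ the coordinate vectors, put
$$\vartheta_i(z)^2=\sum_{V\in\mathbf V}\big(|\hat V\mathcal G(z)\mathbf e_i|^2+|\hat V\mathcal G(\bar z)\mathbf e_i|^2\big).$$
Then $\sum_i\vartheta_i^2\prec1$.

In a cyclic word, choose a maximal run of the letters that come from $\partial_e^l$. It is followed by a factor $P\mathcal G'\hat V$ and preceded by a factor $\hat V'\mathcal G'P$, with $V,V'\in\mathbf V'$. If $k\ge2$, these two letters occupy different positions. Since $P$ has rank two, the word is $\prec(\vartheta_i+\vartheta_j)^{\min(k,2)}$. Now take
$$\theta_i^2=c\int|\bar\partial\widetilde{f'}|\,\eta^{-k_1}\vartheta_i^2\,d^2z+c\sum_{V\in\mathbf V}|\hat V\mathbf e_i|^2$$
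with $k_1$ a large absolute constant, and apply Cauchy–Schwarz.

(c) For $l\ge1$ and any fixed list $\mathbf V$,
$$\sum_{e_1,\dots,e_l}|\partial_{e_1}\cdots\partial_{e_l}\partial_{\mathbf V}F|^2\le Cn^l.\tag{3.2}$$
Indeed, each word is a bounded sum of products of $l$ entries of matrices of norm $\prec1$, in which each of the $2l$ vertex indices occurs once. Each of these matrices has squared Hilbert–Schmidt norm $\prec n$.

For distinct $e_1,\dots,e_k$ with $k\le3$, bound $\mathbb E|\Delta_{e_1}\cdots\Delta_{e_k}F|^2$ by applying (2.3) in each variable in turn. In each resulting term, $l$ variables are differentiated once and keep their law. The other $k-l$ are differentiated twice and have law $\nu$. The prefactor is $Cn^{-l-2(k-l)}$. Sum first over the $l$ edges of the first kind, using (3.2), or (a) if $l=0$. Then sum over the other edges. This gives $\sum_A\binom{|A|}k\mathbb EF_A^2\le C$ for $k=1,2,3$. ∎

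### Discrete gradients

Define $h^\circ$ as follows. Choose $s$ uniformly in $[0,1]$, keep each $h_e$ independently with probability $s$, and resample the other entries. For a real function $Y$, put
$$\Psi_e^Y(h;u)=Y(h^{e\to u})-\mathbb E_eY(h),\qquad\tilde\Psi_e^Y(h;u)=\mathbb E[\Psi_e^Y(h^\circ;u)\mid h].$$
Neither depends on $h_e$, and both are centered in $u$. From now on $u$ is independent of $h$, and $\mathbb E_u$ integrates it out. For families $\Xi=(\Xi_e(u))$ we write
$$\|\Xi_e\|^2=\mathbb E_u\Xi_e^2,\qquad\langle\Xi,\Xi'\rangle=\sum_e\mathbb E_u\Xi_e\Xi'_e,\qquad\|\Xi\|^2=\langle\Xi,\Xi\rangle.$$

If $e\in A$, the component $Y_A$ contributes $\int_0^1s^{|A|-1}ds\,Y_A=Y_A/|A|$ to $\tilde\Psi_e^Y(h;h_e)$. Therefore
$$Y-\mathbb EY=\sum_e\tilde\Psi^Y_e(h;h_e),\qquad\operatorname{Cov}(Y,F)=\mathbb E\langle\tilde\Psi^Y,\Psi^F\rangle,\qquad\mathbb E\|\tilde\Psi^Y\|^2\le\mathcal E(Y).\tag{3.3}$$
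We omit the superscript when $Y=F$, and we put $w=|u|+n^{-1/2}$.

Call $Y$ *local* if it has the following two properties.

* $|\partial_VY|\le R\sqrt n$, and $|\partial_{\mathbf V}Y|\le R$ for lists of length at least 2.
* For each $h$ and each nonempty $\mathbf V$ there is a profile with $|\partial_e^2\partial_{\mathbf V}Y(h^{e\to v})|\le R(h)\theta_e$ for all $e,v$.

By Lemma 3.1, $F$ is local.

**Lemma 3.2.** *If $Y$ is local and $\mathbf V$ is nonempty, then*
$$\|\Psi^Y\|\le R,\qquad\|\partial_{\mathbf V}\Psi^Y\|\le Rn^{-1/2},\qquad\|w\,\partial_{\mathbf V}\Psi^Y\|\le R(\beta/n)^{1/2}.$$
*Moreover, $|\Psi_e|+|\partial_{\mathbf V}\Psi_e|\le Cw$ and $\sum_{e\ni i}\|\Psi_e\|^2\le R/n$. All these bounds also hold with $\tilde\Psi$ in place of $\Psi$.*

*Proof.* We have
$$\partial_{\mathbf V}\big[Y(h^{e\to u})\big]=\Big[\prod_l\big(\partial_{V_l}-(V_l)_e\cdot\partial_e\big)Y\Big](h^{e\to u}).$$
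Expand the product and center in $u$. The terms containing some $(V_l)_e$ contribute $O(Rw|\mathbf V_e|)$. In the remaining term, expand in $u$ around $h_e$. This gives
$$\partial_{\mathbf V}\Psi_e^Y=u\cdot\partial_e\partial_{\mathbf V}Y(h)+O(Rw\rho_e),\qquad\rho_e=(w+|h_e|)\theta_e+|\mathbf V_e|.\tag{3.4}$$
For the empty list the same formula holds with $\rho_e=w+|h_e|$. For later use, note that Lemma 3.1(b) gives an extra factor when $Y=F$ and $\mathbf V$ has length at least 2:
$$\partial_{\mathbf V}\Psi_e=u\cdot\partial_e\partial_{\mathbf V}F(h)+O(w\rho_e\theta_e).\tag{3.5}$$

For nonempty $\mathbf V$ we have
$$\sum_e|\partial_e\partial_{\mathbf V}Y|^2\le R,\qquad\sum_e|h_e|^2\theta_e^2\le R,\qquad\sum_e|\mathbf V_e|^2\le C,\qquad\sum_e\theta_e^2\le Cn.$$
Hence $\|w^k\partial_{\mathbf V}\Psi^Y\|^2\le R(\mathbb Ew^{2k+2}+n\mathbb Ew^{2k+4})$, and (2.1) gives the two derivative bounds. The bounds on $\|\Psi^Y\|$ and on the sums at a vertex follow from (3.4) for the empty list. The pointwise bound follows from Lemma 3.1(a) and the mean value theorem.

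Finally, $\partial_{\mathbf V}\tilde\Psi^Y(h)=\mathbb E[(\partial_{\mathbf V^\circ}\Psi^Y)(h^\circ)\mid h]$, where $\mathbf V^\circ$ is $\mathbf V$ with the resampled coordinates set to zero. Since $\mathbb E[R(h^\circ)\mid h]$ is a weight, Jensen's inequality transfers the bounds to $\tilde\Psi^Y$. ∎

## 4. The Berry–Esseen bound in the general model

**Proposition 4.1.** *Suppose that $\operatorname{Var}F\ge c$ and that, for every edge,*
$$\mathbb E|\partial_eF|^4\le Cn^{-2},\qquad\mathbb E|\partial_eF|^6\le C\beta n^{-2}.\tag{4.1}$$
*Then $d_K\big((F-\mathbb EF)/\sqrt{\operatorname{Var}F}\big)\le C\beta$.*

Normalize so that $\mathbb EF=0$ and $\mathbb EF^2=1$. For $t\ge0$ put $Z=e^{\mathrm itF}$ and $\phi(t)=\mathbb EZ$.

Let $\psi_e=|\Psi_e|+|\tilde\Psi_e|$. By (3.4), whose constants are deterministic for $F$, we have $|\Psi_e|\le Cw(w+|h_e|+|\partial_eF|)$. So (2.1), (4.1) and Jensen's inequality give
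$$\sum_e\mathbb E\psi_e^3\le C\beta,\qquad\sum_e\mathbb E\|\psi_e\|^4\le Cn^{-2},\qquad\sum_e\mathbb E\|\psi_e\|^6\le C\beta n^{-3}\le C\beta^4.\tag{4.2}$$
Define
$$\chi_e=\mathbb E_ue^{\mathrm it\Psi_e},\qquad\alpha_e=\mathbb E_u\big[\tilde\Psi_e(e^{\mathrm it\Psi_e}-1)\big],\qquad q_e=1-|\chi_e|^2,$$
$$\Lambda=\sum_e\alpha_e(2-\chi_e),\qquad Q=\sum_eq_e.$$
Note that $|\alpha_e|\le t\|\psi_e\|^2$ and $|1-\chi_e|\le t^2\|\psi_e\|^2$.

By (3.3), $\mathbb E[FZ]=\sum_e\mathbb E[e^{\mathrm it\mathbb E_eF}\alpha_e]$. Since $\alpha_e$ and $\chi_e$ do not depend on $h_e$,
$$\mathbb E[\Lambda Z]=\sum_e\mathbb E\big[e^{\mathrm it\mathbb E_eF}\alpha_e\chi_e(2-\chi_e)\big].$$
As $1-\chi(2-\chi)=(1-\chi)^2$, we obtain from (4.2) that
$$\phi'(t)=\mathrm i\,\mathbb E[\Lambda Z]+O(t^5\beta^4).\tag{4.3}$$
By (3.3) and (4.2) we also have
$$\mathrm i\,\mathbb E\Lambda=-t+O(t^2\beta+t^3\beta^2).\tag{4.4}$$

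If $u'$ is an independent copy of $u$, then $q_e=\mathbb E_{u,u'}[1-\cos t(\Psi_e(u)-\Psi_e(u'))]$. Hence
$$\mathbb EQ\ge t^2\mathcal E(F)-Ct^3\beta\ge t^2/2\qquad\text{for }t\le c_0/\beta,\tag{4.5}$$
with a small constant $c_0$. Put $t_0=\beta^{-3/5}$, which is less than $c_0/\beta$.

**Lemma 4.2.** *For $t\le t_0$ we have $\mathcal E(\Lambda)^{1/2}\le Ct\beta(1+t^2/n)$. For $t\le K_1/\beta$ we have $\operatorname{Var}Q\le Ct^4\beta^2$, where $C$ also depends on $K_1$.*

*Proof.* Fix a direction $V$, and put $\pi_e=\sum_{k=1}^3(|\partial_V^k\Psi_e|+|\partial_V^k\tilde\Psi_e|)$. By Lemma 3.2,
$$\psi_e,\pi_e\le Cw,\qquad\|\psi\|\le R,\qquad\|\pi\|^2\le R/n,\qquad\|w\pi\|^2\le R\beta/n.\tag{4.6}$$
For $k=1,2,3$, the chain rule and the identity $\mathbb E_u\partial_V^k\Psi_e=0$ give
$$|\partial_V^k\alpha_e|\le Ct\,\mathbb E_u\big[\psi_e\pi_e+\pi_e^2(1+t^2w^2)\big],$$
$$|\partial_V^k\chi_e|+|\partial_V^kq_e|\le Ct^2\big(\|\psi_e\|\|\pi_e\|+\|\pi_e\|^2+t\,\mathbb E_uw\pi_e^2\big).$$
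Summing over $e$ with (4.6), we get
$$\sum_e|\partial_V^k\alpha_e|\le Rt\big(n^{-1/2}+t^2\beta/n\big)\le Rt\sqrt\beta\qquad(t\le t_0),$$
$$\sum_e\big(|\partial_V^k\chi_e|+|\partial_V^kq_e|\big)\le Rt^2\big(n^{-1/2}+t\sqrt\beta/n\big)\le Rt^2\sqrt\beta\qquad(t\le K_1/\beta).$$
The bound for $Q$ now follows from (3.1).

For $\Lambda$, we also have $|\alpha_e|+|\partial_V\alpha_e|\le Ct/n$ and $|1-\chi_e|+|\partial_V\chi_e|\le Ct^2/n$. In each Leibniz term of $\partial_V^k[\alpha_e(1-\chi_e)]$, one factor carries at most one derivative and the other carries at least one. Bound the first factor uniformly and sum the second over $e$. This gives
$$\sum_e\big|\partial_V^k[\alpha_e(1-\chi_e)]\big|\le Rt^3\sqrt\beta/n.\tag{4.7}$$
Apply (3.1) again. ∎

**Lemma 4.3.** *Suppose that $1\le t\le K_1/\beta$ and $\mathbb EQ\ge c_1t^2$. Then, with $C$ depending also on $K_1$ and $c_1$,*
$$|\phi(t)|\le Ct^{-7/4},\qquad|\mathbb E[(Y-\mathbb EY)Z]|\le Ct^{-7/8}\mathcal E(Y)^{1/2}\quad\text{for every }Y.$$

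*Proof.* Let $S\subset\mathsf E$ contain each edge independently with probability $\rho=t^{-15/8}$, independently of $h$. Let $\mathbb E_S$ integrate out the entries in $S$. We claim that
$$\mathbb E|\mathbb E_SZ|\le Ct^{-7/4}.\tag{4.8}$$
This gives the first assertion. For the second, take $Y$ centered and write
$$\mathbb E[YZ]=\mathbb E[(Y-\mathbb E_SY)Z]+\mathbb E[\mathbb E_SY\,\mathbb E_SZ].$$
Then use $\mathbb E|Y-\mathbb E_SY|^2\le\rho\,\mathcal E(Y)$ and $|\mathbb E_SZ|^2\le|\mathbb E_SZ|$.

To prove (4.8), let $F_k=\sum_{|A\cap S|=k}F_A$ and $F_{\ge k}=\sum_{l\ge k}F_l$. By Lemma 3.1(c),
$$\mathbb EF_{\ge2}^2\le\mathbb E\sum_{e\in S}|\Delta_eF_{\ge2}|^2\le C\rho^2,\qquad\mathbb EF_{\ge3}^2\le C\rho^3.\tag{4.9}$$
Moreover,
$$Z=e^{\mathrm it(F_0+F_1)}(1+\mathrm itF_2)+O\big(t|F_{\ge3}|+t^2F_{\ge2}^2\big).$$

Condition on $S$ and on the entries outside $S$. Then $F_0$ is constant, $F_1=\sum_{e\in S}\ell_e(h_e)$, and $F_2=\sum_{\{e,e'\}\subset S}\ell_{ee'}(h_e,h_{e'})$, with kernels centered in each argument. Put $q_e^*=1-|\mathbb E_ee^{\mathrm it\ell_e}|^2$ and $Q^*=\sum_{e\in S}q_e^*$. Then $|\mathbb E_Se^{\mathrm itF_1}|\le e^{-Q^*/2}$. Since $q_e^*$ is the variance of $e^{\mathrm it\ell_e}$, the centering of the kernels gives
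$$\big|\mathbb E_S[\ell_{ee'}e^{\mathrm itF_1}]\big|\le e^{1-Q^*/2}\big(q_e^*q_{e'}^*\,\mathbb E_S\ell_{ee'}^2\big)^{1/2}.$$
By Cauchy–Schwarz,
$$t\big|\mathbb E_S[F_2e^{\mathrm itF_1}]\big|\le CtQ^*e^{-Q^*/2}(\mathbb E_SF_2^2)^{1/2}\le t^2\mathbb E_SF_2^2+Ce^{-Q^*/2}.$$
Therefore
$$\mathbb E|\mathbb E_SZ|\le C\big(\mathbb Ee^{-Q^*/2}+t^2\rho^2+t\rho^{3/2}\big).\tag{4.10}$$

It remains to bound $Q^*$ from below. For $e\in S$ we have $\Delta_eF=\ell_e+\Delta_eF_{\ge2}$. The triangle inequality for standard deviations gives
$$\sqrt{Q^*}\ge\Big(\sum_{e\in S}q_e\Big)^{1/2}-\Big(t^2\sum_{e\in S}\mathbb E_e|\Delta_eF_{\ge2}|^2\Big)^{1/2}.$$
We estimate the two sums as follows.

* By Lemma 4.2, $Q\ge c_1t^2/2$ except with probability $C\beta^2$.
* Given such an $h$, Chernoff's bound shows that the first sum is at least $c_1\rho t^2/4$, except with probability $e^{-c\rho t^2}$.
* By (4.9) and Markov's inequality, the expression in the second parenthesis is at most $c_1\rho t^2/16$, except with probability $C\rho$.

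Hence $\mathbb Ee^{-Q^*/2}\le C(\beta^2+\rho+e^{-ct^{1/8}})$. Since $\beta\le K_1/t$, (4.10) implies (4.8). ∎

*Proof of Proposition 4.1.* For $1\le t\le t_0$ we have $t^2/n\le Ct^{1/3}$ and $t^5\beta^4\le\beta$. Apply Lemma 4.3 with $Y=\Lambda$, and use Lemma 4.2. For $t\le1$, use Cauchy–Schwarz instead of Lemma 4.3. Then (4.3) and (4.4) give, on $[0,t_0]$,
$$\phi'=(-t+\delta_1)\phi+\delta_2,\qquad|\delta_1|\le C\beta t^2\le t/2,\qquad|\delta_2|\le C\beta t(1+t)^{-1/2}.$$
The difference $\phi-e^{-t^2/2}$ solves the same equation with forcing term $\delta_2+\delta_1e^{-t^2/2}$. Therefore
$$|\phi(t)-e^{-t^2/2}|\le C\beta\int_0^te^{-(t^2-s^2)/4}\frac{s\,ds}{\sqrt{1+s}}\le C\beta\min(t^2,t^{-1/2}).\tag{4.11}$$
By (4.5) and Lemma 4.3,
$$\int_{t_0}^{c_0/\beta}|\phi(t)|\frac{dt}t\le Ct_0^{-7/4}=C\beta^{21/20}.$$
Esseen's smoothing inequality [9, XVI.3], with cutoff $c_0/\beta$, completes the proof. ∎

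## 5. The Edgeworth expansion in the general model

Keep the normalization of Section 4 and put $\Gamma=\langle\tilde\Psi,\Psi\rangle$, so that $\mathbb E\Gamma=1$. By Lemma 3.2 and the Leibniz rule, for any local $Y$ all derivatives of $\langle\tilde\Psi^Y,\Psi\rangle$ are at most $Rn^{-1/2}$. So (3.1) gives
$$\mathcal E\big(\langle\tilde\Psi^Y,\Psi\rangle\big)\le C\beta/n.\tag{5.1}$$
The next lemma allows us to apply this estimate a second time.

**Lemma 5.1.** *The function $\sqrt n\,\Gamma$ is local.*

*Proof.* Only the profile bound remains to be checked. Fix $h$ and $\mathbf V$. Let $h'=h^{e\to v}$, and let $\mathbf V'$ consist of $\mathbf V$ and two directions supported on $e$. By Lemma 3.2, both $\Psi$ and $\tilde\Psi$ change by at most $Rn^{-1/2}$ in norm between $h$ and $h'$. The Leibniz rule therefore gives
$$\partial_{\mathbf V'}\Gamma(h')=\langle\tilde\Psi(h),\partial_{\mathbf V'}\Psi(h')\rangle+\langle\partial_{\mathbf V'}\tilde\Psi(h'),\Psi(h)\rangle+O(R/n).$$

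In the first term, insert (3.5) at $h'$, and denote the corresponding quantities by $\rho'$ and $\theta'$. By the bound on sums at a vertex in Lemma 3.2, the remainder contributes at most
$$C\|w\rho'\|\Big(\sum_{e'}(\theta'_{e'})^2\|\tilde\Psi_{e'}(h)\|^2\Big)^{1/2}\le R/n.$$
The main part equals $\partial_N\partial_{\mathbf V'}F(h')$, where $N_{e'}=\mathbb E_u[u\tilde\Psi_{e'}(h;u)]$. The vector $N$ has norm at most $Rn^{-1/2}$ and does not depend on $e$ or $v$. Lemma 3.1(b), applied at $h$ to the list $(N/|N|,\mathbf V)$, bounds the main part by $Rn^{-1/2}\theta_e$.

For the second term, fix the resampling that defines $h^\circ$ and use the same argument at $h^\circ$. Then average over the resampling, noting that a weighted average of profiles is a profile. Finally, the errors $R/n$ are absorbed by the constant profile $\theta_i=cn^{-1/2}$. ∎

**Proposition 5.2.** *Assume the hypotheses of Proposition 4.1 and (2.2). Suppose also that for all fixed $0<s_0<s_1$ and all large $n$,*
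$$\mathbb EQ\ge c(s_0,s_1)\,n^2\qquad\text{for }s_0n\le t\le s_1n.\tag{5.2}$$
*Then $\gamma=\mathbb EF^3=O(1/n)$, and $F$ satisfies (1.2).*

*Proof.* Put $\lambda=\sum_e\mathbb E\tilde\Psi_e\Psi_e^2$. In $\mathbb EF^3$, expand one factor by (3.3) and write $F=\mathbb E_eF+\Delta_eF$ in the other two. This gives
$$\gamma=\lambda+2\,\mathbb E[\Gamma F].\tag{5.3}$$
By (4.2) and (5.1), $\gamma=O(1/n)$.

First let $t$ range over a bounded interval, on which the constants may depend. By (2.2) and (4.1), $\sum_e\mathbb E\psi_e^4=o(1/n)$. Hence
$$\mathrm i\,\mathbb E\Lambda=-t-\tfrac{\mathrm i}2t^2\lambda+o(1/n).\tag{5.4}$$

The first three derivatives of $\mathbb E_u[\tilde\Psi_e(e^{\mathrm it\Psi_e}-1-\mathrm it\Psi_e)]$ in a direction $V$ are bounded by $C\,\mathbb E_u[(\psi_e+\pi_e)w\pi_e]$. By (4.6), the sum of these bounds over $e$ is at most $R/n$. Together with (4.7) and (3.1), this gives
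$$\operatorname{Var}(\Lambda-\mathrm it\Gamma)\le Cn^{-3}.\tag{5.5}$$

Next let $Y=\sqrt n(\Gamma-1)$. By (3.3),
$$\mathbb E[YZ]=\sum_e\mathbb E\Big[e^{\mathrm it\mathbb E_eF}\,\mathbb E_u\tilde\Psi^Y_e(e^{\mathrm it\Psi_e}-1)\Big].$$
Replace $e^{\mathrm it\Psi_e}-1$ by $\mathrm it\Psi_e$, and then replace $e^{\mathrm it\mathbb E_eF}$ by $Z$. By Cauchy–Schwarz, the total error is at most $C\mathcal E(Y)^{1/2}(\sum_e\mathbb E\psi_e^4)^{1/2}=o(1/n)$. Thus
$$\mathbb E[YZ]=\mathrm it\,\mathbb E\big[\langle\tilde\Psi^Y,\Psi\rangle Z\big]+o(1/n).$$
The variable $\langle\tilde\Psi^Y,\Psi\rangle$ has mean $\mathbb E[YF]$. By Lemma 5.1 and (5.1), its standard deviation is $O(1/n)$. Dividing by $\sqrt n$, we get
$$\mathbb E[(\Gamma-1)Z]=\mathrm it\,\mathbb E[\Gamma F]\,\phi(t)+O(n^{-3/2}).\tag{5.6}$$

Inserting (5.3)–(5.6) into (4.3) gives $\phi'=(-t-\frac{\mathrm i}2\gamma t^2)\phi+o(1/n)$. So
$$D(t):=\phi(t)-e^{-t^2/2}\big(1+\gamma(\mathrm it)^3/6\big)$$
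is $t\cdot o(1/n)$, uniformly on bounded intervals.

Now fix large numbers $M$ and $s_1$, and split $\int_0^{s_1n}|D(t)|\,dt/t$ into three parts.

* The interval $[0,M]$ contributes $o(1/n)$.
* The interval $[M,t_0]$ contributes at most $CM^{-1/2}/n$, by (4.11).
* The interval $[t_0,s_1n]$ contributes $O(n^{-21/20})$, by Lemma 4.3, (4.5) and (5.2).

By Esseen's inequality, $n$ times the left side of (1.2) has upper limit at most $C(M^{-1/2}+s_1^{-1})$. Let $M,s_1\to\infty$. ∎

## 6. Sample covariance matrices

We now verify (4.1) and (5.2), and we compute the mean and variance with error $O(\beta)$. Let $v_1,v_2,\dots\in\mathbb K^p$ be independent vectors whose entries are independent copies of $u$. Put $r_j=T^{1/2}v_j$, so that $B_n=\sum_{j\le n}r_jr_j^*$.

### 6.1 Linear and quadratic forms

For a deterministic unit vector $\xi$, Rosenthal's inequality gives
$$\mathbb E|\xi^*v_1|^4\le Cn^{-2},\qquad\mathbb E|\xi^*v_1|^6\le C\beta n^{-2}.\tag{6.1}$$
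For a deterministic matrix $A$, put $\varepsilon_A=v_1^*Av_1-n^{-1}\operatorname{tr}A$. For matrices of norm at most 1 and $q\ge2$,
$$\mathbb E|\varepsilon_A|^q\le C_q/n,\qquad\mathbb E|\varepsilon_A|^4+|\mathbb E\varepsilon_A\varepsilon_{A'}\varepsilon_{A''}|\le C\beta/n,\tag{6.2}$$
$$n^2\,\mathbb E\varepsilon_A\varepsilon_{A'}=\operatorname{tr}AA'+\varsigma\operatorname{tr}A^{\mathsf T}A'+\kappa\sum_iA_{ii}A'_{ii}.\tag{6.3}$$
Here $\kappa$ refers to the truncated law. This changes $\mu_n$ and $\sigma_n^2$ by only $O(\beta)$.

Formula (6.3) is [1, (1.15)]. The absolute moment bounds follow from the inequality $\mathbb E|\varepsilon_A|^q\le C_q(n^{-q/2}+n\mathbb E|u|^{2q})$ of [2, Lemma B.26].

For the triple product, expand in cumulants of the entries. The terms correspond to connected multigraphs with three edges and minimum degree at least two. The one-vertex term is $O(p\,\mathbb E|u|^6)=O(\beta/n)$. Every other term is $O(n^{-3})$ times one of the following sums:

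* a trace of a product of three matrices of norm at most 1;
* a double sum with at least two edges between the two vertices;
* a sum of the form $\sum_{i,k}A_{ii}A'_{ik}A''_{kk}$.

Each of these is $O(p)$, the last two by Cauchy–Schwarz. This proves (6.2).

### 6.2 Interpolating resolvents

Put $b=-zm$, $\Pi=(bT-z)^{-1}$ and $g_0=n^{-1}\operatorname{tr}T\Pi$. Then (1.1) says that $b=1/(1+g_0)$. Also $W=bT\Pi$ and $[f,\operatorname{tr}\Pi]=p\int f\,d\varrho_n$.

For a set $J$ of at most $n$ columns, and $\omega\ge0$ with $\omega+|J|/n=1+O(1/n)$, consider
$$G=\Big(\sum_{j\in J}r_jr_j^*+\omega bT-z\Big)^{-1},\qquad\mathcal K=T^{1/2}GT^{1/2},\qquad\hat g=n^{-1}\operatorname{tr}TG.$$
A subscript $j$ on $G$ or $\mathcal K$ means that column $j$ is removed. With $b_j=(1+r_j^*G_jr_j)^{-1}$,
$$Gr_j=b_jG_jr_j,\qquad G-G_j=-b_jG_jr_jr_j^*G_j.\tag{6.4}$$

Take $\operatorname{Im}z>0$; the other half-plane follows by taking adjoints. Since $\operatorname{Im}m>0$ and $\operatorname{Im}b\le0$, we have $\operatorname{Im}G^{-1}\le-\eta$ and $\operatorname{Im}(G^{-1}/z)\le0$. Hence $\|G\|\le1/\eta$, $\operatorname{Im}G\ge0$ and $\operatorname{Im}(zG)\ge0$.

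It follows that $1+r_j^*G_jr_j$, $1+\hat g$ and $1+g_0$ lie in the half-plane $\{\zeta:\operatorname{Im}(z\zeta)\ge\eta\}$. On this convex set the principal logarithm is analytic and its derivatives are $\prec1$. In particular, $b_j\prec1$.

For $e=(i,j)$ and $G=(B_n-z)^{-1}$,
$$\partial_eL_n(f)=2\big(T^{1/2}f'(B_n)r_j\big)_i=2\big[f',\,b_j(\mathcal K_jv_j)_i\big].\tag{6.5}$$
Since $\mathcal K_j$ is independent of $v_j$, **(6.1) implies (4.1)**.

**Lemma 6.1.** *Let $G$ and $G'$ be resolvents as above, at $z_1$ and $z_2$, with column sets $J$ and $J'$. Primes denote quantities attached to $G'$. Let $s=|J\cap J'|/n$.*

(a) *$|a|<1$ and $(1-|a|)^{-1}\prec1$.*

(b) *$\mathbb E\operatorname{tr}(G-\Pi)D\prec\|D\|$ for deterministic $D$.*

(c) *$bb'\,n^{-1}\mathbb E\operatorname{tr}TGTG'=a/(1-sa)+O_\prec(1/n)$.*

(d) *$\|\hat g-g_0\|_{L^2}\prec1/n$ and $\|\mathcal K_{ik}-\mathbb E\mathcal K_{ik}\|_{L^2}\prec n^{-1/2}$. If $\beta\le C/n$, the last bound also holds in $L^3$.*

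*Proof.* (a) The imaginary part of (1.1) gives $a(z,\bar z)=1-\eta|m|^2/\operatorname{Im}m\le1-\eta|m|$. Also $1/|m|=|z(1+g_0)|\prec1$. Now use $|a(z_1,z_2)|^2\le a(z_1,\bar z_1)\,a(z_2,\bar z_2)$.

For (b) and (c) we may take $\omega=1-|J|/n$, since this changes $G$ by $O_\prec(1/n)$ in norm. For a deterministic $\xi_0\prec1$, write $\xi\simeq\xi_0$ if
$$\mathbb E\xi-\xi_0\prec1/n\qquad\text{and}\qquad\mathbb E|\xi-\xi_0|^q\prec1/n\quad\text{for each fixed }q\ge2.$$
By Hölder's inequality, such relations can be multiplied.

Let $\mathcal W$ be a product of boundedly many resolvents and deterministic matrices of norm $\prec1$. Let $\mathcal W_j$ be the same product with column $j$ removed. The difference has bounded rank, so $\operatorname{tr}T(\mathcal W-\mathcal W_j)\prec1$. The bounded differences inequality and (6.2) give
$$r_j^*\mathcal W_jr_j\simeq n^{-1}\mathbb E\operatorname{tr}T\mathcal W.\tag{6.6}$$
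Put $\tilde b=(1+\mathbb E\hat g)^{-1}$ and $\varepsilon=r_j^*G_jr_j-\mathbb E\hat g$. Then $b_j-\tilde b=-\tilde bb_j\varepsilon=-\tilde b^2\varepsilon+\tilde b^2b_j\varepsilon^2$. Hence $b_j\simeq\tilde b$.

(b) Let $\tilde m=-\tilde b/z$, $m_*=(1-\omega)\tilde m+\omega m$ and $\tilde\Pi=-z^{-1}(1+m_*T)^{-1}$. Since $\operatorname{Im}\tilde b\le0$, we have $\|\tilde\Pi\|\le1/\eta$. The resolvent identity, (6.4) and (6.6) give
$$\mathbb E\operatorname{tr}(G-\tilde\Pi)D=\sum_{j\in J}\mathbb E\Big[\frac{\tilde b}n\operatorname{tr}T\tilde\Pi DG-b_jr_j^*\tilde\Pi DG_jr_j\Big]\prec\|D\|.\tag{6.7}$$
Put $P=T(1+mT)^{-1}$ and $P_*=T(1+m_*T)^{-1}$. With $D=T$, (6.7) becomes
$$-1/\tilde m=z-n^{-1}\operatorname{tr}P_*+O_\prec(1/n).\tag{6.8}$$
Subtracting (1.1), we get
$$(\tilde m-m)\big(1-(1-\omega)\,m\tilde m\,n^{-1}\operatorname{tr}PP_*\big)\prec1/n.$$

If the error in (6.8) exceeds $\eta$ in modulus, then $n\prec1$, and $\tilde m-m\prec1/n$ is trivial. Otherwise, take imaginary parts in (6.8) and use $\operatorname{Im}m_*\ge(1-\omega)\operatorname{Im}\tilde m$. This gives $(1-\omega)|\tilde m|^2n^{-1}\operatorname{tr}|P_*|^2\le1$. By Cauchy–Schwarz, the second factor in the last display has modulus at least $1-a(z,\bar z)^{1/2}$.

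By (a), we conclude that $\tilde m-m\prec1/n$. Hence $\|\tilde\Pi-\Pi\|\prec1/n$, which proves (b). It also follows that $b_j\simeq b$.

(c) Let $\mathcal X=n^{-1}\mathbb E\operatorname{tr}TGTG'$. Use the identity in (6.7) with $(b,\Pi)$ in place of $(\tilde b,\tilde\Pi)$, and with the random matrix $D=TG'T$. A column $j\notin J'$ contributes $O_\prec(1/n)$. For $j\in J\cap J'$, expanding $G'$ by (6.4) produces the additional term
$$b_jb_j'\,(r_j^*\Pi TG_j'r_j)(r_j^*G_j'TG_jr_j)\simeq a\mathcal X.$$
Together with (b), this gives $\mathcal X=a/(bb')+sa\mathcal X+O_\prec(1/n)$. Now use (a).

(d) The variable $\operatorname{tr}T(G-G_j)=-b_jr_j^*G_jTG_jr_j$ is $\simeq$ a constant, so its variance is $\prec1/n$. The Efron–Stein inequality gives $\operatorname{Var}\operatorname{tr}TG\prec1$. Together with (b), this is the first bound.

Next, $(\mathcal K-\mathcal K_j)_{ik}=-b_j(\mathcal K_jv_j)_i(v_j^*\mathcal K_j)_k$. By (6.1) this is $\prec1/n$ in $L^2$, and also in $L^3$ if $\beta\le C/n$. Apply Burkholder's inequality to the column martingale. ∎

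### 6.3 Mean and variance

**Lemma 6.2.** *$\mathbb EL_n(f)=\mu_n+O(\beta)$ and $\operatorname{Var}L_n(f)=\sigma_n^2+O(\beta)$.*

*Proof.* Let $r$ be a column independent of $G$ and $G'$, and put $\zeta=(r^*Gr-\hat g)/(1+\hat g)$. Define $\zeta'$ likewise. We claim that
$$n\,\mathbb E\zeta\zeta'=(1+\varsigma)\frac a{1-sa}+\kappa d+O_\prec(1/n).\tag{6.9}$$
Apply (6.3), noting that $G$ is symmetric in the real case. By Lemma 6.1(d), we may replace $(1+\hat g)^{-1}$ by $b$, and likewise for $G'$. The trace terms are then given by Lemma 6.1(c).

For the diagonal term, Lemma 6.1(d) gives $\mathbb E\mathcal K_{ii}\mathcal K'_{ii}=\mathbb E\mathcal K_{ii}\,\mathbb E\mathcal K'_{ii}+O_\prec(1/n)$. Lemma 6.1(b), with $D=T^{1/2}D_0T^{1/2}$ and $D_0$ a diagonal matrix of phases, gives $\sum_i|\mathbb E\mathcal K_{ii}-(T\Pi)_{ii}|\prec1$. This proves (6.9).

Write $\ell=\log(1+r^*Gr)$. Taylor's formula holds for $\ell$ to each order $k$, with remainder $O_\prec(|\zeta|^{k+1})$. By (6.2), we obtain
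$$\mathbb E_r\ell=\log(1+\hat g)-\tfrac12\mathbb E_r\zeta^2+O_\prec(\beta/n),\tag{6.10}$$
$$\mathbb E_r\ell\ell'-\mathbb E_r\ell\,\mathbb E_r\ell'=\mathbb E_r\zeta\zeta'+O_\prec(\beta/n).\tag{6.11}$$

*Variance.* Adding column $j$ changes the statistic by $[f',\log(1+r_j^*G_jr_j)]$. So the second moment of the $j$-th martingale difference is the bracket of $f'\otimes f'$ with the expectation of (6.11). Here $G$ and $G'$ have $n-1$ columns each and share exactly the first $j-1$. Sum (6.9) over $s=(j-1)/n$. By Lemma 6.1(a), the Riemann sum differs by $O_\prec(1/n)$ from
$$\int_0^1\frac{a\,ds}{1-sa}=-\log(1-a).$$
This gives the variance.

*Mean.* We show that
$$\mathbb E\operatorname{tr}(B_n-z)^{-1}=\operatorname{tr}\Pi-\tfrac12\partial_z\big(\varsigma\log(1-a(z,z))-\kappa d(z,z)\big)+O_\prec(\beta).\tag{6.12}$$
This is trivial if $n\prec1$. So we may assume that $\|bTG\|\le n/2$ throughout the disc of radius $\eta/2$ about $z$.

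Put $A_j=\sum_{k\le j}r_kr_k^*+(1-j/n)bT-z$, and let $G=(A_j-r_jr_j^*)^{-1}$. A logarithm of $\det A_j/\det A_{j-1}$ is
$$\lambda_j=\log(1+r_j^*Gr_j)-\operatorname{tr}\log(1+bTG/n).$$
By (6.10),
$$\mathbb E\lambda_j=\mathbb E\big[\log(1+\hat g)-b\hat g\big]-\tfrac12\mathbb E\zeta^2+\frac{b^2}{2n^2}\mathbb E\operatorname{tr}(TG)^2+O_\prec(\beta/n).$$
The function $g\mapsto\log(1+g)-bg$ is stationary at $g_0$. By Lemma 6.1(d), replacing $\hat g$ by $g_0$ therefore costs only $O_\prec(n^{-2})$. Summing over $j$ with (6.9) and Lemma 6.1(c), we get
$$\sum_j\mathbb E\lambda_j=n\big(\log(1+g_0)-bg_0\big)+\frac\varsigma2\log(1-a(z,z))-\frac\kappa2d(z,z)+O_\prec(\beta).$$

Now $\operatorname{tr}(B_n-z)^{-1}=-\partial_z\big(\log\det A_0+\sum_j\lambda_j\big)$. Direct differentiation gives
$$-\partial_z\big(\log\det A_0+n\log(1+g_0)-nbg_0\big)=\operatorname{tr}\Pi.$$
Cauchy's estimate controls the derivative of the error term. This proves (6.12). Take the bracket with $f$. ∎

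**Theorem 1 follows** from Proposition 4.1, (6.5), Lemma 6.2 and the truncation in Section 2. ∎

### 6.4 Removing the non-lattice condition

**Lemma 6.3.** *If $\beta\le C/n$ and $\tau_n^2\ge1/K$, then $F=L_n(f)$ satisfies (5.2).*

*Proof.* Constants may depend on $s_0$ and $s_1$. Condition (5.2) is unaffected by normalizing $F$. Fix $e=(i,j)$, and let $M=[f',b\mathcal K_j]$, where $\mathcal K_j$ is built from the other $n-1$ columns. The matrix $M$ is Hermitian, bounded and independent of column $j$. Lemma 6.1(c), with $s=1-1/n$ and with $s=0$, gives
$$\frac1n\sum_{i,k}\operatorname{Var}M_{ik}=\Big[f'\otimes f',\frac a{1-a}-a\Big]+O(1/n)=\tau_n^2+O(1/n).\tag{6.13}$$

We have $\|b_j-b\|_{L^2}\prec n^{-1/2}$, and this remains true after setting $h_e=0$. So (6.5) gives, in $L^1$,
$$\partial_eF(h^{e\to0})=2\sum_{k\ne i}M_{ik}(v_j)_k+O(1/n).$$
By Lemma 3.1(a) and (3.1), $\partial_e^2F(h^{e\to0})$ is within $O(n^{-1/2})$ in $L^2$ of a deterministic form. Taylor's formula now gives, in $L^1$,
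$$F(h^{e\to u})-F(h^{e\to u'})=2(u-u')\cdot\sum_{k\ne i}M_{ik}(v_j)_k+P_e(u)-P_e(u')+O(n^{-3/2}),$$
where $P_e$ is a deterministic quadratic form. Multiply by $\mathrm it$, exponentiate, and integrate over column $j$ first. We obtain
$$\mathbb E|\chi_e|^2\le\mathbb E\prod_{k\ne i}\big|\mathbb E_{v_j}\exp\big(2\mathrm it(u-u')\cdot M_{ik}(v_j)_k\big)\big|+Cn^{-1/2}.$$

By isotropy and the fourth moment bound, the characteristic function of $\sqrt n\,u$ has modulus at most $e^{-c|\xi|^2}$ for $|\xi|\le c$. By the Paley–Zygmund and Markov inequalities, the event $c\le\sqrt n|u-u'|\le C$ has probability at least $c$. Choose a sufficiently small constant $\delta>0$. On that event the product is at most $e^{-cV_i}$, where
$$V_i=\sum_{k\ne i}|M_{ik}|^2\,\mathbf 1\{|M_{ik}|\le\delta\}\le C.$$
Hence $\mathbb Eq_e\ge c\,\mathbb EV_i-Cn^{-1/2}$.

Only $O(1)$ indices $k$ satisfy $k=i$ or $|\mathbb EM_{ik}|>\delta/2$. By Lemma 6.1(d), their variances sum to $O(1/n)$. For every other $k$, the $L^3$ bound in that lemma gives $\mathbb P(|M_{ik}|>\delta)\le Cn^{-3/2}$. Therefore
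$$\mathbb EV_i\ge\sum_k\operatorname{Var}M_{ik}-Cn^{-1/2}.$$
Summing over all edges and using (6.13), we get $\mathbb EQ\ge cn^2\tau_n^2-Cn^{3/2}$. ∎

**Theorem 2 follows** from Proposition 5.2 and Lemma 6.3. By (2.2), truncation changes the distribution function and the first three moments by $o(1/n)$. ∎

## 7. Analytic test functions and optimality

### Proof of Corollary 3

*Cutting off $f$.* We use the following result [1, (1.9a,b)]. Suppose the entries are i.i.d. and standardized, have bounded fourth moments, and are bounded by $o(\sqrt n)$. Then the probability that $B_n$ has an eigenvalue outside a given neighbourhood of $I$ is $o(n^{-k})$ for every $k$.

Apply Lemma 2.1 with $\ell=\epsilon_n\sqrt n$. If $\mathbb E|x|^{4+2\delta}<\infty$ and $\epsilon_n\to0$ slowly enough, the probability that any entry is altered is $o(n^{-\delta})$. So replacing $f$ by a smooth cutoff changes $L_n(f)$ only with probability $o(n^{-\delta})$.

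*Contour integrals.* For $t>0$, the function $W_t=tm/(1+tm)$ maps the upper half-plane to itself and behaves like $-t/z$ at infinity. It is therefore the Stieltjes transform of a positive measure of mass $t$.

By (1.1), $n^{-1}\operatorname{tr}W=1+zm$. The right side is analytic outside
$$I_n=\big[\lambda_{\min}(T)\mathbf 1_{p<n}(1-\sqrt{p/n})^2,\ \|T\|(1+\sqrt{p/n})^2\big],$$
because this interval contains the support of $\varrho_n$. By positivity, $W_t$ is analytic outside $I_n$ for each eigenvalue $t$ of $T$.

The function $a(z,\bar z)$ is subharmonic outside $I_n$, is at most 1, and vanishes at infinity. So it is strictly less than 1 there. For large $n$, all brackets are therefore contour integrals around $I$, and they do not depend on the cutoff. Part 1 now follows from Theorem 1.

*Non-degeneracy.* With $t_i$ the eigenvalues of $T$, put
$$A_k=[f'\otimes f',a^k]=n^{-k}\sum_{i_1,\dots,i_k}[f',W_{t_{i_1}}\cdots W_{t_{i_k}}]^2\ge0.$$
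We have $0\le[f'\otimes f',d]\le A_1$, since these are $n^{-1}$ times the squared Hilbert–Schmidt norms of the diagonal of $[f',W]$ and of the whole matrix. Also $\kappa\ge-1-\varsigma$. Hence
$$\tau_n^2=\sum_{k\ge2}A_k,\qquad\sigma_n^2\ge\sum_{k\ge2}A_k/k.$$
It suffices to show that some $A_k$ with $k\ge2$ has a positive limit.

From now on, define $m$ and $W_t$ using the limiting pair $(y,H)$. For $t\in\operatorname{supp}H$, the measure representing $W_t$ is supported in $I$. By dominated convergence,
$$A_k\to y^k\int[f',W_{t_1}\cdots W_{t_k}]^2\,dH^{\otimes k}.$$
Suppose that this limit vanishes for all $k\ge2$, and fix $t>0$ in $\operatorname{supp}H$. By continuity, $\oint f'W_t^k\,dz=0$ for all $k\ge2$.

The limiting form of (1.1) expresses $z$ as a function of $m$, so $W_t$ is injective off the real axis. By the open mapping theorem it is injective on $\hat{\mathbb C}\setminus I$. It maps this domain onto a simply connected planar domain, and its only zero is a simple zero at infinity.

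Let $\lambda\in I$. By Runge's theorem, $(z-\lambda)^{-2}W_t(z)^{-2}$ is a locally uniform limit of polynomials in $W_t$. Consequently
$$2\pi\mathrm i\,f''(\lambda)=\oint f'(z)(z-\lambda)^{-2}\,dz=0.$$
So $f$ is affine on $I$. This proves the non-degeneracy, and the rest of part 2 follows from Theorem 2. ∎

### The rate $1/n$ is attained

Let $x=\pm1$, $T$ the identity, $f(\lambda)=\lambda^2$ and $p/n\to y\in(0,\infty)$. Then $L_n(f)-\mathbb EL_n(f)$ equals $4n^{-2}$ times the sum, over all $2\times2$ submatrices of $X$, of the product of their four entries.

There are $N=\binom p2\binom n2$ such products, and they are orthonormal. Three of them have a nonzero joint moment exactly when they are the three $2\times2$ submatrices of a $2\times3$ or $3\times2$ submatrix. There are $2N(n+p-4)$ ordered triples of this kind. So $\gamma_n=2(n+p-4)/\sqrt N$.

The entries are bounded, so the cutoff changes these moments by $o(n^{-k})$ for every $k$. Corollary 3 gives
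$$d_K(L_n^*)=\frac{2}{3\sqrt{2\pi}}\Big(\frac1p+\frac1n\Big)+o(1/n).$$

### The sixth moment is needed

**Proposition 7.1.** *Let $p=n$, $T$ the identity and $f(\lambda)=\lambda$. Suppose that $\mathbb E|x|^4<\infty$ and $\mathbb E|x|^6=\infty$. Then $n\beta_n\to\infty$, and $d_K((L_n(f)-\mu_n)/\sigma_n)\ge c\beta_n$ for large $n$, with $c>0$ depending on the law of $x$.*

This is an instance of the reversed Berry–Esseen inequalities for sums; compare [10].

*Proof.* Monotone convergence gives $n\beta_n\to\infty$, and dominated convergence gives $\beta_n\to0$. The normalized statistic is a sum of $n^2$ independent copies of $\xi=(|x|^2-1)/(n\sqrt{\operatorname{Var}|x|^2})$. We have $\xi\ge-C/n$ and $n^2\,\mathbb E\min(\xi^2,|\xi|^3)\asymp\beta_n$.

For $1\le t\le2$, the characteristic function of the sum is
$$e^{-t^2/2}\big(1+\zeta(t)+O(\beta_n^2)\big),\qquad\zeta(t)=n^2\,\mathbb E\big[e^{\mathrm it\xi}-1-\mathrm it\xi+t^2\xi^2/2\big].$$
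For $s\ge0$ we have $\cos s-1+s^2/2+s-\sin s\ge c\min(s^2,s^3)$. Negative values of $\xi$ contribute $O(1/n)$ to $\zeta$. Hence $\operatorname{Re}\zeta-\operatorname{Im}\zeta\ge c\beta_n$ for large $n$.

Integrate the difference between this characteristic function and $e^{-t^2/2}$ against a fixed smooth nonnegative bump supported in $[1,2]$. The result has modulus at least $c\beta_n$. By Fubini's theorem and integration by parts, it is at most $Cd_K$. ∎

## 8. Proof of Theorem 4

Truncate the off-diagonal entries as in Section 2. This changes $c_n$ by $O(\beta/n)$. Condition on the diagonal part $D=\operatorname{diag}(d_i)$ of $H_n$. We are then in the model of Section 3, with the complete graph, $H_0=D$ and $U$ the identity.

Let $G=(H_n-z)^{-1}$, and let $G^{(i)}$ be the resolvent with row and column $i$ removed. For $i\ne j$,
$$G_{ij}=-G_{ii}\sum_{k\ne i}(H_n)_{ik}G^{(i)}_{kj}.$$
By (6.1), condition (4.1) holds uniformly in $D$, and $\mathbb E[|G_{ij}|^2\mid D]\prec1/n$. Let $\mu(D)$ and $v(D)$ be the conditional mean and variance of $L$.

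*The conditional variance.* Let $V$ be a unit direction in the diagonal variables. The proof of Lemma 3.1(a) shows that $\partial_VL$ and $\partial_V^2L$ have bounded derivatives of orders 1 to 3 in the off-diagonal variables. By (3.1), their conditional variances are $O(\beta)$. Hence $|\partial_Vv|+|\partial_V^2v|\le C\sqrt\beta$. The proof of (2.3), applied to each $d_i$, gives $\operatorname{Var}v(D)\le C\beta/n\le C\beta^2$.

*The conditional mean.* For $i\ne j$,
$$\partial_i\partial_j\mu=-\mathbb E\big[[f',G_{ij}G_{ji}]\mid D\big]=O(1/n).$$
So the Hoeffding decomposition in the diagonal variables has the form
$$\mu(D)=\mathbb EL+\sum_i\ell(d_i)+\mathcal R,\qquad\mathbb E\mathcal R^2\le\sum_{i<j}\mathbb E|\Delta_i\Delta_j\mu|^2\le Cn^{-2}.$$
Here $|\ell'|+|\ell''|\le C$, $\mathbb E\ell(d_1)=0$ and $\mathbb E\ell'(d_1)=c_n$. Therefore $|\ell(s)|\le C(|s|+n^{-1/2})$ and $\ell(s)=c_ns+O(s^2+n^{-1})$. It follows that
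$$n\,\mathbb E\ell(d_1)^3=c_n^3\,\mathbb Ex_0^3\,n^{-1/2}+O(1/n),\qquad n\,\mathbb E\ell(d_1)^4=O(1/n).$$
It also follows that $\operatorname{Var}(\mu(D)-c_n\operatorname{tr}D)=O(1/n)$. By the hypothesis of the theorem, $\bar v=\mathbb Ev(D)\ge1/(2K)$ when $\beta$ is small.

*Conclusion.* Apply Proposition 4.1 conditionally on the event $v(D)\ge\bar v/2$, whose complement has probability $O(\beta^2)$. Then replace $v(D)$ by $\bar v$ and drop $\mathcal R$. Uniformly in $s$,
$$\mathbb P(L-\mathbb EL\le s)=\mathbb E\,\Phi\Big(\frac{s-\sum_i\ell(d_i)}{\sqrt{\bar v}}\Big)+O(\beta).$$
Replace the $\ell(d_i)$ one at a time by Gaussians of the same variance. By Taylor's formula, the total error is at most $C(n|\mathbb E\ell(d_1)^3|+n\,\mathbb E\ell(d_1)^4)$. The resulting normal law has variance $\operatorname{Var}L-\mathbb E\mathcal R^2=\operatorname{Var}L+O(n^{-2})$. This proves the theorem. ∎

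## References

1. Z. D. Bai and J. W. Silverstein, CLT for linear spectral statistics of large-dimensional sample covariance matrices, *Ann. Probab.* 32 (2004), 553–605.
2. Z. D. Bai and J. W. Silverstein, *Spectral Analysis of Large Dimensional Random Matrices*, 2nd ed., Springer, 2010.
3. Z. Bao and Y. He, Quantitative CLT for linear eigenvalue statistics of Wigner matrices, *Ann. Appl. Probab.* 33 (2023); arXiv:2103.05402.
4. Z. Bao and D. Munoz George, Ultra high order cumulants and quantitative CLT for polynomials in random matrices, arXiv:2411.11341.
5. S. Chatterjee, A new method of normal approximation, *Ann. Probab.* 36 (2008), 1584–1610.
6. S. Chatterjee, Fluctuations of eigenvalues and second order Poincaré inequalities, *Probab. Theory Related Fields* 143 (2009), 1–40.
7. J. Cui, J. Hu, Z. Bai and G. Hu, On the rate of convergence in the CLT for LSS of large-dimensional sample covariance matrices, arXiv:2506.02880.
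8. L. Erdős and O. Kolupaiev, Beyond normal fluctuations in local laws for Wigner matrices, arXiv:2609.03924.
9. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
10. P. Hall and A. D. Barbour, Reversing the Berry–Esseen inequality, *Proc. Amer. Math. Soc.* 90 (1984), 107–110.
11. B. Landon, Some estimates for generalized Wigner matrix linear spectral statistics, arXiv:2412.14070.
12. J. Najim and J. Yao, Gaussian fluctuations for linear spectral statistics of large random covariance matrices, *Ann. Appl. Probab.* 26 (2016); arXiv:1309.3728.
13. A. N. Tikhomirov, On the convergence rate in the central limit theorem for weakly dependent random variables, *Theory Probab. Appl.* 25 (1980), 790–809.
14. W. R. van Zwet, A Berry–Esseen bound for symmetric statistics, *Z. Wahrsch. Verw. Gebiete* 66 (1984), 425–440.
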